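\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The number of factors in spaces $C(K_1\times\dots\times K_n)$]{On the number of factors in spaces $C(K_1\times\dots\times K_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_i$ $(i\in I)$ and $L_j$ $(j\in J)$ be infinite compact spaces whose Banach spaces of continuous functions are Grothendieck. We prove that $C(\prod_iK_i)$ can contain a complemented copy of $C(\prod_jL_j)$ only if $|J|\le|I|$. The case $|I|=1$ is the Cembranos--Freniche theorem for spaces $C(K\times L)$. In particular, the spaces $C((\beta\omega)^\kappa)$ are pairwise non-isomorphic, although for $2\le\kappa\le\mathfrak c$ each of them is both a subspace and a quotient of every other. For finite products we characterise complementation, up to finite direct sums, in terms of the factors. We also classify the spaces $C(\beta\kappa_1\times\dots\times\beta\kappa_n\times M)$ with $n\ge2$ and $M$ compact metrisable.
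\end{abstract}

\maketitle

\section{Introduction}

For a compact space $K$, the symbols $C(K)$ and $C_p(K)$ stand for the space of continuous real functions on $K$ with the supremum norm and with the pointwise topology, respectively. We call $K$ a \textit{G-space} if $C(K)$ is a Grothendieck space, that is, if weak$^*$ null sequences in $C(K)^*$ are weakly null. Equivalently, $C(K)$ has no complemented copy of $c_0$ (see \cite{Cem}). All compact F-spaces are G-spaces (\cite{See}). Among them are the \v{C}ech--Stone compactifications $\beta\kappa$ of discrete spaces and the remainder $\omega^*=\beta\omega\setminus\omega$.

Our starting point is the following classical result (\cite{Cem}, \cite{Fre}).

\begin{theorem}[Cembranos, Freniche]\label{thm:cf}
If $K$ and $L$ are infinite compact spaces, then $c_0$ is isomorphic to a complemented subspace of $C(K\times L)$. Thus $K\times L$ is not a G-space.
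\end{theorem}

Versions for the pointwise topology were obtained in \cite{KMSZ} and \cite{KSZ}, and for the vector-valued spaces $C_p(X,E)$ by Bargetz, K\k{a}kol and Sobota \cite{BKS}, who used them to tell various function spaces apart. For an infinite G-space $K$, Theorem \ref{thm:cf} distinguishes $C(K)$ from $C(K^2)$, but not $C(K^2)$ from $C(K^3)$. Replacing $c_0$ by a larger separable $C(M)$ does not help, as is shown by a result of \cite{PRS} which answers a question from \cite{AG}.

\begin{theorem}[Plebanek--Rondo\v{s}--Sobota]\label{thm:prs}
The space $C(\beta\omega\times\beta\omega)$ contains complemented copies of $C([0,1]^{\mathfrak c})$ and of $C(M)$ for every compact metrisable $M$.
\end{theorem}

Subspaces and quotients do not help either. For $2\le\kappa\le\mathfrak c$ the space $(\beta\omega)^\kappa$ is separable and embeds in $[0,1]^{\mathfrak c}$. So $C((\beta\omega)^\kappa)$ embeds in $\ell_\infty$ and, by Theorem \ref{thm:prs}, is a quotient of $C((\beta\omega)^2)$. All these Banach spaces therefore have the same subspaces and the same quotients. This leads to the question: ($*$) \emph{Does the Banach space of continuous functions on a product of infinite G-spaces determine the number of factors?}

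On the topological side, van Douwen \cite{vD} proved that distinct finite powers of $\beta\omega$, or of $\omega^*$, are not homeomorphic. On the linear side, Michalak \cite{Mic} answered the analogue of ($*$) for finite products of non-metrisable separable compact lines, which are far from being G-spaces. We know of no earlier result distinguishing even $C((\beta\omega)^2)$ from $C((\beta\omega)^3)$.

We answer ($*$) positively for all products, finite or infinite. Theorem \ref{thm:main} states that if $K_i$ $(i\in I)$ and $L_j$ $(j\in J)$ are infinite G-spaces and $C(\prod_jL_j)$ is complemented in $C(\prod_iK_i)$, then $|J|\le|I|$. For $|I|=1$ this is equivalent to Theorem \ref{thm:cf}.

For finite products we recover more than the number of factors. Theorem \ref{thm:criterion} says exactly when $C(L_1\times\dots\times L_m)$ is complemented in a finite sum of copies of $C(K_1\times\dots\times K_n)$. It yields a unique factorisation result (Corollary \ref{cor:unique}) and shows that the injective tensor powers of an infinite-dimensional injective Banach space are pairwise non-isomorphic (Corollary \ref{cor:injective}). Metrisable factors behave in the opposite way: two factors of the form $\beta\kappa$ absorb them (Theorem \ref{thm:absorb}). Together these results classify the spaces $C(\beta\kappa_1\times\dots\times\beta\kappa_n\times M)$ for $n\ge2$ (Corollary \ref{cor:class}).

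The proofs have two ingredients. The first, Theorem \ref{thm:structure}, says that if $K$ is a G-space, then an operator from $C(K)$ into the function space of a product is essentially a sum of operators, each acting on one coordinate. It is a linear counterpart of Farah's theorem \cite{Far} that maps from products of compact spaces into $\beta\omega$ depend piecewise on one coordinate. It is also related to the results of Kalton \cite{Kal} and Drewnowski \cite{Dre} on copies of $\ell_\infty$ in spaces of compact operators. The second ingredient is a partial trace which removes one factor from each of the two products (Proposition \ref{prop:trace}).

\section{Preliminaries}

Compact spaces are non-empty and Hausdorff, and the empty product is a singleton. Banach spaces are real and operators are bounded and linear. We write $E\approx F$ if $E$ and $F$ are isomorphic. We write $E\prec F$ if $E$ is isomorphic to a complemented subspace of $F^N$ for some $N\in\omega$. Equivalently, $\id_E$ is a finite sum of operators factoring through $F$.

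We identify $C(X\times Y)$ with $C(X,C(Y))$ and with the injective tensor product $C(X)\widehat\otimes_\eps C(Y)$. In particular, operators can be tensored, and $C(X)$ is complemented in $C(X\times Y)$. For a product $X=\prod_iX_i$ we put $X^{(i)}=\prod_{l\ne i}X_l$.

Elements of $C(K)^*$ are treated as Radon measures, and $\mu(h)=\int h\,d\mu$ for bounded Borel functions $h$. We use the following standard facts (see \cite{AK}, \cite{DU}).
\begin{itemize}
\item[(F1)] A relatively weakly compact subset of $C(K)^*$ lies in $L_1(\lambda)$ for some positive $\lambda\in C(K)^*$, and it is uniformly integrable for every such $\lambda$.
\item[(F2)] $C(K)^*$ contains no copy of $c_0$, and weakly compact operators on it have compact squares.
\item[(F3)] Operators into $C(K)^{**}$ extend to any larger domain with the same norm.
\item[(F4)] If $E\approx E^2$, $F\approx F^2$, $E\prec F$ and $F\prec E$, then $E\approx F$ (Pe\l czy\'nski's decomposition method).
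\end{itemize}

The Grothendieck property enters only through the next lemma.

\begin{lemma}\label{lem:G}
Let $K$ be a G-space and $(\mu_k)$ a weak$^*$ null sequence in $C(K)^*$. Let $(h_k)$ be a uniformly bounded sequence of Borel functions with $\lim_k|\mu_l|(|h_k|)=0$ for every $l$. Then $\lim_k|\mu_k|(|h_k|)=0$.
\end{lemma}
\begin{proof}
Put $\lambda=\sum_l2^{-l}|\mu_l|$. Then $\lambda(|h_k|)\to0$, and $(\mu_k)$ is uniformly integrable in $L_1(\lambda)$ by (F1).
\end{proof}

Call a bounded net $(v_\gamma)$ in $C(K)$ \textit{vanishing} if $\lambda(|v_\gamma|)\to0$ for every positive $\lambda\in C(K)^*$. We use the same term for convergence along a filter. Weakly null sequences are vanishing. Vanishing nets are weakly null, so compact operators send them to norm null nets. Every operator $T\colon C(K)\to C(L)$ preserves vanishing nets. This follows from (F1), since $\lambda(|Tv|)$ is the supremum of $\mu(v)$ over $\mu$ in the weakly compact set $\{T^*\nu\colon|\nu|\le\lambda\}$.

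For an operator $T$ defined on $C(K)$ set
\[
\|T\|_e=\inf_{\lambda\ge0}\ \sup\{\|Tu\|\colon\ \|u\|\le1,\ \lambda(|u|)\le1\}.
\]
Let $\Gamma$ be the set of all pairs $\gamma=(u,\lambda)$ occurring here, directed by the order on the second coordinate, and put $u_\gamma=u$. We call $(u_\gamma)_{\gamma\in\Gamma}$ the \textit{canonical net} of $C(K)$. It is vanishing, and $\|T\|_e=\limsup_\gamma\|Tu_\gamma\|$. Hence $\|\cdot\|_e$ is a seminorm which is zero on compact operators. For every vanishing net $(v_\gamma)$, the definition gives
\begin{equation}\label{eq:ess}
\limsup\|Tv_\gamma\|\le\|T\|_e\limsup\|v_\gamma\|.
\end{equation}

\begin{lemma}\label{lem:fredholm}
If $R$ is an operator on $C(K)$ and $\|\id-R\|_e<1$, then $R$ is Fredholm.
\end{lemma}
\begin{proof}
Put $D=\id-R$. There are $c<1$ and $\lambda$ such that $\|Du\|\le c\max\{\|u\|,\lambda(|u|)\}$ for all $u$. Embed $C(K)$ diagonally in $C(K)\oplus_\infty L_1(\lambda)$ and apply (F3). As a map into $C(K)^{**}$, the operator $D$ becomes the sum of an operator of norm at most $c$ and one factoring through the weakly compact map $C(K)\to L_1(\lambda)$. Restricting the adjoints to $C(K)^*$, we get $D^*=D_1+W$ with $\|D_1\|\le c$ and $W$ weakly compact. So $R^*=(\id-D_1)(\id-W_1)$, where $\id-D_1$ is invertible and $W_1$ is weakly compact. By (F2), $W_1^2$ is compact. Thus $R^*$ is Fredholm, and so is $R$.
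\end{proof}

\section{Operators from $C(K)$ into $C(X_1\times\dots\times X_n)$}

We begin with two factors. Until the end of the proof of Proposition \ref{prop:cross}, $K$ is a G-space, $X$ and $Y$ are arbitrary compact spaces, and $T\colon C(K)\to C(X\times Y)$ has norm at most $1$. The map $\sigma(x,y)=T^*\delta_{(x,y)}$ is weak$^*$ continuous. We denote its mixed differences by
\[
\sigma[x,x';y,y']=\sigma(x,y)-\sigma(x',y)-\sigma(x,y')+\sigma(x',y').
\]
Let $a_N$ be the supremum of the numbers
\[
N^{-2}\sum_{s,t=1}^N|\sigma(x_s,y_t)|(B_{st}),
\]
taken over all $x_1,\dots,x_N\in X$, $y_1,\dots,y_N\in Y$ and pairwise disjoint Borel sets $B_{st}\subseteq K$.

The first lemma uses sign matrices to produce measures which are small on elementary tensors. Such measures also underlie the proofs in \cite{KMSZ} and \cite{KSZ}; see also \cite{Sch}.

\begin{lemma}\label{lem:grid}
$\lim_Na_N=0$.
\end{lemma}
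\begin{proof}
Suppose that $a_N>2c>0$ for infinitely many $N$. Let $\lambda$ be a positive measure on $K$, and let $r$ be so large that $2\cdot4^re^{-2r}<c/2$. We claim that there are a measure $\rho$ on $X\times Y$ with $\|\rho\|\le1$ and a Borel set $B\subseteq K$ such that
\begin{equation}\label{eq:rho}
\lambda(B)\le1,\qquad|T^*\rho|(B)>c/2,\qquad|\rho(f\otimes g)|\le2r^{-1/2}\|f\|\|g\|
\end{equation}
for all $f\in C(X)$ and $g\in C(Y)$.

Take $N\ge r$ with $a_N>2c$ and $r^2\|\lambda\|<cN^2$, and choose $x_s,y_t,B_{st}$ witnessing $a_N>2c$. Put $b_{st}=|\sigma(x_s,y_t)|(B_{st})$. By averaging over all pairs of $r$-element sets $F,G\subseteq\{1,\dots,N\}$, we find a pair with
\[
r^{-2}\sum_{F\times G}b_{st}-\lambda(B)>c,\qquad\text{where }B=\bigcup_{F\times G}B_{st}.
\]
As $b_{st}\le1$, we have $\lambda(B)\le1$. Pick Borel functions $h_{st}$ with $|h_{st}|=1_{B_{st}}$ and $\sigma(x_s,y_t)(h_{st})=b_{st}$. For independent random signs $\eps_{st}$ put
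\[
\rho=r^{-2}\sum_{F\times G}\eps_{st}\delta_{(x_s,y_t)},\qquad h=\sum_{F\times G}\eps_{st}h_{st}.
\]
The random variable $(T^*\rho)(h)$ is at most $1$ and has mean greater than $c$. Hence the second inequality in \eqref{eq:rho} holds with probability at least $c/2$. By Hoeffding's inequality, the probability that $|\sum\eps_{st}\alpha_s\beta_t|>2r^{3/2}$ for some signs $(\alpha_s)_{s\in F}$, $(\beta_t)_{t\in G}$ is at most $2\cdot4^re^{-2r}<c/2$. Outside this event the third inequality holds, by convexity. This proves the claim.

Now choose $\rho_r$ and $B_r$ successively for all large $r$, using $\lambda=r\sum_{l<r}|T^*\rho_l|$. The sequence $(\rho_r)$ is weak$^*$ null, because elementary tensors are linearly dense. So $(T^*\rho_r)$ is weak$^*$ null. But $|T^*\rho_l|(B_r)\le1/r$ for $l<r$, while $|T^*\rho_r|(B_r)>c/2$. This contradicts Lemma \ref{lem:G}.
\end{proof}

\begin{lemma}\label{lem:mixed}
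For all sequences $(x_r)$ in $X$ and $(y_r)$ in $Y$ there are indices $r_1<r_2<\dots$ such that the sequence $\mu_k=\sigma[x_{r_k},x_{r_{k+1}};y_{r_k},y_{r_{k+1}}]$ is weak$^*$ null.
\end{lemma}
\begin{proof}
Fix indices $p_1<\dots<p_N<q_1<\dots<q_N$, and let $g_{st}$ be the densities of the measures $\sigma(x_{p_s},y_{q_t})$ with respect to a common positive measure. If $\alpha_s,\beta_t$ are independent random signs, then the products $\alpha_s\beta_t$ are orthonormal. Therefore
\[
\mathbb E\Big\|\sum_{s,t}\alpha_s\beta_t\sigma(x_{p_s},y_{q_t})\Big\|\le\int\Big(\sum_{s,t}g_{st}^2\Big)^{1/2}\le\Big(\int\max_{s,t}|g_{st}|\Big)^{1/2}\Big(\int\sum_{s,t}|g_{st}|\Big)^{1/2}\le N^2a_N^{1/2}.
\]
Put $\eta_N=a_N^{1/2}+2N^{-1/2}$, so that $\eta_N\to0$ by Lemma \ref{lem:grid}. For some choice of signs we have
\begin{equation}\label{eq:signs}
\Big\|N^{-2}\sum_{s,t}\alpha_s\beta_t\sigma(x_{p_s},y_{q_t})\Big\|+\Big|N^{-1}\sum_s\alpha_s\Big|+\Big|N^{-1}\sum_t\beta_t\Big|\le\eta_N.
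\end{equation}
Ramsey's theorem and a diagonal argument give an infinite set $A=\{r_1<r_2<\dots\}$ with the following property. For each $N$, one choice of signs satisfies \eqref{eq:signs} for all increasing $2N$-tuples from $A$ with $p_1$ large enough.

Let $x^+,x^-$ be cluster points of $(x_r)_{r\in A}$, and $y^+,y^-$ cluster points of $(y_r)_{r\in A}$. The point $(x^{\alpha_1},\dots,x^{\alpha_N},y^{\beta_1},\dots,y^{\beta_N})$ lies in the closure of the set of points $(x_{p_1},\dots,x_{p_N},y_{q_1},\dots,y_{q_N})$ given by these tuples. The norm is weak$^*$ lower semicontinuous, so
\[
\Big\|N^{-2}\sum_{s,t}\alpha_s\beta_t\sigma(x^{\alpha_s},y^{\beta_t})\Big\|\le\eta_N.
\]
By \eqref{eq:signs}, the proportion of plus signs among the $\alpha_s$, and among the $\beta_t$, tends to $1/2$ as $N\to\infty$. In the limit we get $\sigma[x^+,x^-;y^+,y^-]=0$. By compactness of $X^2\times Y^2$, every weak$^*$ cluster point of the bounded sequence $(\mu_k)$ is a mixed difference of this kind. So $(\mu_k)$ is weak$^*$ null.
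\end{proof}

\begin{proposition}\label{prop:cross}
For every $(x_0,y_0)\in X\times Y$ and $\eps>0$ there are a neighbourhood $U\times V$ of $(x_0,y_0)$ and a positive measure $\lambda$ on $K$ such that
\[
|\sigma[x,x_0;y,y_0](u)|\le\eps\qquad\text{whenever }(x,y)\in U\times V,\ \|u\|\le1,\ \lambda(|u|)\le1.
\]
\end{proposition}
\begin{proof}
The function $g_u(x,y)=\sigma[x,x_0;y,y_0](u)$ is continuous, is zero on $(\{x_0\}\times Y)\cup(X\times\{y_0\})$, and has the same mixed differences as $Tu$. If the statement fails, we can choose inductively, for $r\ge1$, points $(x_r,y_r)$ and functions $u_r$ of norm at most $1$ such that:
\begin{enumerate}
\item $|g_{u_r}(x_r,y_r)|>\eps$;
\item $|g_{u_s}|\le\eps/6$ on $(\{x_r\}\times Y)\cup(X\times\{y_r\})$ for $s<r$;
\item $|\sigma(x_s,y_t)|(|u_r|)\le1/r$ for $s,t<r$.
\end{enumerate}
Indeed, by compactness (2) holds once $(x_r,y_r)$ is close enough to $(x_0,y_0)$, and (3) is secured by the choice of $\lambda$. Let $(\mu_k)$ be given by Lemma \ref{lem:mixed}. By (1) and (2), $|\mu_k(u_{r_k})|\ge\eps/2$. By (3), $\lim_k|\mu_l|(|u_{r_k}|)=0$ for every $l$. This contradicts Lemma \ref{lem:G}.
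\end{proof}

Let now $X=\prod_iX_i$ be a product of compact spaces and $T\colon C(K)\to C(X)$ an operator. For $z\in X^{(i)}$, the \textit{slice} $T_{i,z}\colon C(K)\to C(X_i)$ is obtained by setting the coordinates other than $i$ equal to $z$. An operator is \textit{$i$-elementary} if it has the form $h\otimes A\colon u\mapsto h\otimes Au$, where $h\in C(X^{(i)})$ and $A\colon C(K)\to C(X_i)$. It is \textit{elementary} if it is $i$-elementary for some $i$.

\begin{theorem}\label{thm:structure}
Let $K$ be a G-space, $X_1,\dots,X_n$ compact spaces, and $T\colon C(K)\to C(X_1\times\dots\times X_n)$ an operator.
\begin{enumerate}
\item[(a)] For each $i$, the map $z\mapsto T_{i,z}$ is continuous with respect to $\|\cdot\|_e$.
\item[(b)] $\|T\|_e\le\sum_i\sup_z\|T_{i,z}\|_e$.
\item[(c)] For every $\eps>0$ there are operators $T^1,\dots,T^n$, each $T^i$ a finite sum of $i$-elementary operators, such that $\|T-\sum_iT^i\|_e\le\eps$ and $\|T_{i,z}-(T^i)_{i,z}\|_e\le\eps$ for all $i$ and $z$.
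\end{enumerate}
\end{theorem}
\begin{proof}
Assume $\|T\|\le1$, and let $(u_\gamma)$ be the canonical net of $C(K)$. Note that $Tu_\gamma\to0$ pointwise. Consider first a product $X\times Y$ of two spaces. Write $T_xu=Tu(x,\cdot)$ and $T^yu=Tu(\cdot,y)$, and fix $\eps>0$.

Given $x_0$, cover $\{x_0\}\times Y$ by finitely many neighbourhoods $U_l\times V_l$ of points $(x_0,y_l)$, as in Proposition \ref{prop:cross}. For $x\in\bigcap_lU_l$ and large $\gamma$,
\[
\|T_xu_\gamma-T_{x_0}u_\gamma\|\le\eps+\max_l|Tu_\gamma(x,y_l)-Tu_\gamma(x_0,y_l)|.
\]
So $\|T_x-T_{x_0}\|_e\le\eps$. Taking $X=X^{(i)}$ and $Y=X_i$, we obtain (a).

Next, cover all of $X\times Y$ by finitely many such neighbourhoods, of points $(x_l,y_l)$. For large $\gamma$,
\[
\|Tu_\gamma\|\le\eps+\max_l\big(\|T_{x_l}u_\gamma\|+\|T^{y_l}u_\gamma\|+|Tu_\gamma(x_l,y_l)|\big).
\]
Hence $\|T\|_e\le\sup_x\|T_x\|_e+\sup_y\|T^y\|_e$, and (b) follows by induction on $n$.

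For (c), fix $i$. By (a) there are a finite partition of unity $(h_r)$ on $X^{(i)}$ and points $z_r$ such that $\|T_{i,z}-T_{i,z_r}\|_e\le\eps/n$ whenever $h_r(z)>0$. Put $T^i=\sum_rh_r\otimes T_{i,z_r}$. Then $\|T_{i,z}-(T^i)_{i,z}\|_e\le\eps/n$. For $l\ne i$ the slices $(T^l)_{i,z}$ have finite rank. It remains to apply (b) to $T-\sum_lT^l$.
\end{proof}

\section{Complemented copies of $C(L_1\times\dots\times L_m)$ in $C(K_1\times\dots\times K_n)$}

The main work of this section is the following theorem. Nothing is assumed in it about the spaces $M_l$.

\begin{theorem}\label{thm:finite}
Let $L_1,\dots,L_m$ and $K_1,\dots,K_r$ be G-spaces, where $0\le r<m$, and let $M_1,\dots,M_s$ be compact spaces, where $s\ge1$. If
\[
C(L_1\times\dots\times L_m)\prec C(K_1\times\dots\times K_r\times M_1\times\dots\times M_s),
\]
then $C(L_j)\prec C(M_1)\oplus\dots\oplus C(M_s)$ for some $j$.
\end{theorem}

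Fix $M_1,\dots,M_s$ and put $F=C(M_1)\oplus\dots\oplus C(M_s)$. We shall remove the factors $L_j$ one at a time. Each step replaces one of the G-spaces $K_i$ by an auxiliary space which takes no part in later steps. The next definition keeps track of this.

Let $X=X_1\times\dots\times X_n$. An operator $Q$ defined on $C(X)$ is \textit{compact in the $i$-th variable} if its partial maps $v\mapsto Q(h\otimes v)$, $v\in C(X_i)$, are compact for all $h\in C(X^{(i)})$. It suffices to check this for a linearly dense set of functions $h$. An operator $T\colon C(Z)\to C(Z)$ has \textit{order at most $r$} if it factors as
\[
C(Z)\xrightarrow{\ S\ }C(X_1\times\dots\times X_n)\xrightarrow{\ Q\ }C(Z)
\]
and the indices $i$ can be divided into three classes such that:
\begin{itemize}
\item[(I)] in the first class, $X_i$ is one of $M_1,\dots,M_s$;
\item[(II)] in the second class, $Q$ is compact in the $i$-th variable;
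\item[(III)] in the third class, which has at most $r$ elements, $X_i$ is a G-space.
\end{itemize}

\begin{proposition}\label{prop:trace}
Let $Y$ be a compact space and $L$ a G-space with $C(L)\not\prec F$. Suppose that the identity of $C(Y\times L)$ is a finite sum of operators of order at most $r$. Then $r\ge1$, and the identity of $C(Y)$ is a finite sum of operators of order at most $r-1$.
\end{proposition}
\begin{proof}
Let $(u_\gamma)_{\gamma\in\Gamma}$ be the canonical net of $C(L)$. All nets in this proof are indexed by $\Gamma$.

\medskip
Step 1. \emph{A partial trace.} Let $\mathcal J$ be the ideal of finite sums of operators on $C(L)$ which factor through $F$. It contains the finite rank operators and does not contain $\id$, so it contains no Fredholm operator. By Lemma \ref{lem:fredholm}, $\limsup\|u_\gamma-Ru_\gamma\|\ge1$ for all $R\in\mathcal J$. The Hahn--Banach theorem gives a linear functional $\tau$ on the space of bounded nets in $C(L)$ such that
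\[
|\tau(v_\gamma)|\le\limsup\|v_\gamma\|,\qquad\tau(u_\gamma)=1,\qquad\tau(Ru_\gamma)=0\quad(R\in\mathcal J).
\]
Here $\tau(v_\gamma)$ denotes the value of $\tau$ at the net $(v_\gamma)$. For an operator $T$ on $C(Y\times L)$ define $\tr T\colon C(Y)\to\ell_\infty(Y)$ by
\[
(\tr T)g\,(y)=\tau\big(T(g\otimes u_\gamma)(y,\cdot)\big).
\]
The map $\tr$ is linear, and $(\tr\id)g=g$. So it suffices to fix $T=QS$ of order at most $r$ and to write $\tr T$ as a sum, indexed by class (III), of operators on $C(Y)$ of order at most $r-1$. For $r=0$ this gives $\tr T=0$, which rules that case out.

\medskip
Step 2. \emph{A decomposition of $\tr T$.} Let $D_i$ be the space of vanishing nets in $C(X_i)$ modulo norm null nets. The class $[v_\gamma]$ has norm $\limsup\|v_\gamma\|$. Both kinds of nets form closed ideals in the algebra $\ell_\infty(\Gamma,C(X_i))$. By the Gelfand representation, $D_i$ is therefore isometric to a space $C_0(\Omega_i)$ with $\Omega_i$ locally compact. In particular, $D_i$ is a complemented subspace of $C(X_i')$ for some compact space $X_i'$.

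For $g\in C(Y)$ consider the operator $A=S(g\otimes\cdot)\colon C(L)\to C(X)$, and put
\[
(S_ig)(z)=[A_{i,z}u_\gamma]\in D_i\qquad(z\in X^{(i)}).
\]
By Theorem \ref{thm:structure}(a) this defines an operator $S_i\colon C(Y)\to C(X^{(i)},D_i)$.

For a bounded net $(w_\gamma)$ in $C(X)$, let $\Phi(w_\gamma)\in\ell_\infty(Y)$ be the function $y\mapsto\tau((Qw_\gamma)(y,\cdot))$. Then $\|\Phi(w_\gamma)\|\le\|Q\|\limsup\|w_\gamma\|$. For a finite sum $w=\sum_kh_k\otimes[v^k_\gamma]$ in $C(X^{(i)},D_i)$ put
\[
Q_iw=\Phi\Big(\sum_kh_k\otimes v^k_\gamma\Big).
\]
The functions $z\mapsto\|\sum_kh_k(z)v^k_\gamma\|$ are equicontinuous on a compact space, so $\limsup\|\sum_kh_k\otimes v^k_\gamma\|=\|w\|$. Hence $Q_i$ is well defined and extends to an operator $C(X^{(i)},D_i)\to\ell_\infty(Y)$ of norm at most $\|Q\|$.

Let $g$ and $A$ be as above and let $\eps>0$. Choose $A^1,\dots,A^n$ by Theorem \ref{thm:structure}(c), and put $w_i(z)=[(A^i)_{i,z}u_\gamma]$. Then $\|S_ig-w_i\|\le\eps$ and $Q_iw_i=\Phi(A^iu_\gamma)$. Moreover, $(\tr T)g=\Phi(Au_\gamma)$ is within $\eps\|Q\|$ of $\sum_i\Phi(A^iu_\gamma)$. Letting $\eps\to0$, we obtain
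\begin{equation}\label{eq:leibniz}
\tr T=\sum_{i=1}^nQ_iS_i.
\end{equation}

\medskip
Step 3. \emph{Classes \textup{(I)} and \textup{(II)} contribute nothing.} Let $i$ be in class (I). Each $A^i$ above is a finite sum of operators factoring through $C(X_i)$, hence through $F$. So for every $y$ the operator $u\mapsto(QA^iu)(y,\cdot)$ belongs to $\mathcal J$. Thus $Q_iw_i=0$, and in the limit $Q_iS_ig=0$.

If $i$ is in class (II), then $\|Q(h\otimes v_\gamma)\|\to0$ for every $h\in C(X^{(i)})$ and every vanishing net $(v_\gamma)$ in $C(X_i)$. So $Q_i=0$.

\medskip
Step 4. \emph{If $i$ is in class \textup{(III)}, then $Q_iS_i$ has order at most $r-1$.} Fix $h\in C(X^{(i)})$, and define $R_y\colon C(X_i)\to C(L)$ by $R_yv=Q(h\otimes v)(y,\cdot)$. As $X_i$ is a G-space, Theorem \ref{thm:structure}(a) shows that $y\mapsto R_y$ is $\|\cdot\|_e$-continuous. By \eqref{eq:ess}, for $d\in D_i$ we have
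\[
|Q_i(h\otimes d)(y)-Q_i(h\otimes d)(y')|\le\|R_y-R_{y'}\|_e\,\|d\|.
\]
Hence $Q_i$ takes values in $C(Y)$. By the Arzel\`a--Ascoli theorem, $d\mapsto Q_i(h\otimes d)$ is compact.

We must also check that compactness in a variable $l$ of class (II) is not lost. Fix $h\in C(\prod_{k\ne i,l}X_k)$ and $d=[v_\gamma]\in D_i$. Let $B$ be the unit ball of $C(X_l)^{**}$ with the weak$^*$ topology. For $v\in C(X_i)$ the operator
\[
W_v\colon C(X_l)\to C(Y\times L),\qquad W_vb=Q(h\otimes v\otimes b),
\]
is compact. Therefore $W_v^{**}$ maps $B$ continuously into the Banach space $C(Y\times L)$, and the formula $(Rv)(b,y,t)=(W_v^{**}b)(y,t)$ defines an operator $R\colon C(X_i)\to C(B\times Y\times L)$. By Theorem \ref{thm:structure}(a), its slices $R_{b,y}\colon C(X_i)\to C(L)$ depend $\|\cdot\|_e$-continuously on $(b,y)$. So by \eqref{eq:ess} the function $(b,y)\mapsto\tau(R_{b,y}v_\gamma)$ is continuous on the compact space $B\times Y$. For $b\in B\cap C(X_l)$ its value is $Q_i(h\otimes d\otimes b)(y)$. Thus $b\mapsto Q_i(h\otimes d\otimes b)$ is a compact operator from $C(X_l)$ to $C(Y)$.

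Finally, let $P\colon C(X_i')\to D_i$ be a projection. The operator $Q_iS_i$ factors through $C(X^{(i)}\times X_i')$ by means of $S_i$ and $Q_i\circ(\id\otimes P)$. In this factorisation $i$ can be put in class (II), while all other indices keep their classes. Together with \eqref{eq:leibniz} and Step 3, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By assumption, the identity of $C(L_1\times\dots\times L_m)$ is a finite sum of operators of order at most $r$. Suppose that $C(L_j)\not\prec F$ for all $j$. After $r$ applications of Proposition \ref{prop:trace}, the identity of $C(L_1\times\dots\times L_{m-r})$ is a finite sum of operators of order at most $0$. Since $m-r\ge1$, one more application gives a contradiction.
\end{proof}

The conditions supplied by Theorem \ref{thm:finite} turn out to be sufficient as well.

\begin{theorem}\label{thm:criterion}
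For infinite G-spaces $K_1,\dots,K_n$ and $L_1,\dots,L_m$, the following are equivalent:
\begin{enumerate}
\item $C(L_1\times\dots\times L_m)\prec C(K_1\times\dots\times K_n)$;
\item $m\le n$, and for all $I\subseteq\{1,\dots,n\}$ and $J\subseteq\{1,\dots,m\}$ with $|I|+|J|>n$ there is $j\in J$ such that $C(L_j)\prec\bigoplus_{i\in I}C(K_i)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). If $m>n$, then Theorem \ref{thm:finite}, applied with $s=1$ and $M_1$ a singleton, makes some $C(L_j)$ finite-dimensional. So $m\le n$. Given $I$ and $J$ as in (2), the set $I$ is then non-empty. Apply Theorem \ref{thm:finite} to $\prod_{j\in J}L_j$, with the spaces $K_i$, $i\in I$, in the role of the $M_l$. The number of remaining factors is $n-|I|<|J|$, so we obtain the required $j$.

Assume (2). Let $\mathcal J_{ji}$ be the ideal of finite sums of operators on $C(L_j)$ factoring through $C(K_i)$. Let $\mathcal I_j$ be the family of sets $I$ with $C(L_j)\prec\bigoplus_{i\in I}C(K_i)$. For each $I\in\mathcal I_j$ the identity of $C(L_j)$ belongs to $\sum_{i\in I}\mathcal J_{ji}$. Compose these representations and expand. This writes the identity as a finite sum of operators $R$, each belonging to $\bigcap_{i\in N(R)}\mathcal J_{ji}$ for some set $N(R)$ which meets every member of $\mathcal I_j$.

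The identity of $C(\prod_jL_j)$ is thus a finite sum of tensor products $R_1\otimes\dots\otimes R_m$ of such operators. Fix one of them. If $|\bigcup_{j\in J}N(R_j)|<|J|$ for some $J$, then by (2) the complement of this union belongs to $\mathcal I_j$ for some $j\in J$. This is impossible, as that complement misses $N(R_j)$. Hall's marriage theorem now gives distinct indices $i_j\in N(R_j)$. So $R_1\otimes\dots\otimes R_m$ is a finite sum of operators factoring through $C(\prod_jK_{i_j})$, which is complemented in $C(\prod_iK_i)$.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $K_1,\dots,K_n$ and $L_1,\dots,L_m$ be infinite G-spaces. Suppose that the spaces $C(K_i)$ and $C(L_j)$ are isomorphic to their squares and that any two of them are comparable under $\prec$. Then $C(\prod_iK_i)\approx C(\prod_jL_j)$ if and only if $m=n$ and, after reordering, $C(K_i)\approx C(L_i)$ for all $i$.
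\end{corollary}
\begin{proof}
Only necessity needs proof. Theorem \ref{thm:criterion} gives $m=n$. Arrange both lists increasingly with respect to $\prec$. Taking $I=\{1,\dots,i\}$ and $J=\{i,\dots,n\}$, we get $C(L_i)\prec C(K_i)$. By symmetry $C(K_i)\prec C(L_i)$, and (F4) applies.
\end{proof}

\begin{example}
The spaces $C((\beta\omega)^a\times(\omega^*)^b)$, for $a,b\in\omega$, are pairwise non-isomorphic. Indeed, $\ell_\infty$ is complemented in $C(\omega^*)$, whereas $C(\omega^*)$ contains $c_0(\mathfrak c)$ and so does not embed in $\ell_\infty$.
\end{example}

\begin{corollary}\label{cor:injective}
Let $E_1,\dots,E_m$ and $F_1,\dots,F_n$ be infinite-dimensional injective Banach spaces. If $E_1\widehat\otimes_\eps\cdots\widehat\otimes_\eps E_m\approx F_1\widehat\otimes_\eps\cdots\widehat\otimes_\eps F_n$, then $m=n$.
\end{corollary}
\begin{proof}
Each $E_j$ contains a complemented copy of $\ell_\infty$ by Rosenthal's theorem \cite{Ros}. Each $F_i$ is complemented in $\ell_\infty(\kappa)$ for $\kappa$ large enough. Hence $C((\beta\omega)^m)\prec C((\beta\kappa)^n)$, and $m\le n$. The reverse inequality is symmetric.
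\end{proof}

\begin{problem}
Does Corollary \ref{cor:injective} hold for all Grothendieck spaces containing $c_0$? Does it have an analogue for minimal tensor products of von Neumann algebras?
\end{problem}

\section{Infinite products}

We first extend the approximation in Theorem \ref{thm:structure} to arbitrary products.

\begin{lemma}\label{lem:infinite}
Let $K$ be a G-space and $X=\prod_{i\in I}X_i$ a product of compact spaces. Then finite sums of elementary operators are $\|\cdot\|_e$-dense among the operators $T\colon C(K)\to C(X)$.
\end{lemma}
\begin{proof}
Fix a base point in $X$. For a finite set $F\subseteq I$, let $p_F\colon X\to X$ replace the coordinates outside $F$ by those of the base point, and put $T_Fu=(Tu)\circ p_F$. By Theorem \ref{thm:structure}(c), it suffices to show that $\inf_F\|T-T_F\|_e=0$.

Suppose that this infimum exceeds $\eps>0$. The union of the sets $p_F(X)$ is dense in $X$. So we can choose inductively finite sets $F_1\subseteq F_2\subseteq\dots$, points $x_r\in p_{F_{r+1}}(X)$ and functions $u_r$ of norm at most $1$ such that the measures $\mu_r=T^*(\delta_{x_r}-\delta_{p_{F_r}(x_r)})$ satisfy
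\[
|\mu_r(u_r)|>\eps,\qquad|\mu_l|(|u_r|)\le1/r\quad(l<r).
\]
The points $x_r$ and $p_{F_r}(x_r)$ differ only on $F_{r+1}\setminus F_r$, and functions depending on finitely many coordinates are dense in $C(X)$. Hence $(\mu_r)$ is weak$^*$ null, contrary to Lemma \ref{lem:G}.
\end{proof}

We can now answer question ($*$) in full.

\begin{theorem}\label{thm:main}
Let $(K_i)_{i\in I}$ and $(L_j)_{j\in J}$ be families of infinite G-spaces. If $C(\prod_{i\in I}K_i)$ contains a complemented copy of $C(\prod_{j\in J}L_j)$, then $|J|\le|I|$.
\end{theorem}
\begin{proof}
If $I$ is finite, apply Theorem \ref{thm:criterion} to the finite subproducts of $\prod_jL_j$. So let $I$ be infinite. Put $X=\prod_iK_i$ and $Y=\prod_jL_j$, and take $S\colon C(Y)\to C(X)$ and $Q\colon C(X)\to C(Y)$ with $QS=\id$. We shall construct a countable-to-one map from $J$ to $I$.

Fix a free ultrafilter $\mathcal U$ on $\omega$. For each $j$ choose disjointly supported continuous functions $u^j_k\colon L_j\to[0,1]$ and points $t^j_k$ with $u^j_k(t^j_k)=1$, for $k\in\omega$. Let $y^*\in Y$ have coordinates $y^*_j=\lim_{k\to\mathcal U}t^j_k$. Let $y^j_k\in Y$ be $y^*$ with its $j$-th coordinate replaced by $t^j_k$.

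The sequence $(u^j_k)_k$ is weakly null. So by \eqref{eq:ess} the functional $A\mapsto\lim_{k\to\mathcal U}(QAu^j_k)(y^j_k)$, defined on the operators $A\colon C(L_j)\to C(X)$, is $\|\cdot\|_e$-continuous. Its value at the restriction of $S$ to $C(L_j)$ is $1$. By Lemma \ref{lem:infinite} it is non-zero at some elementary operator. Thus there are $i(j)\in I$ and $A_j\colon C(L_j)\to C(K_{i(j)})$ with $\|A_j\|\le1$ such that
\[
\varphi_j(h)=\lim_{k\to\mathcal U}Q(h\otimes A_ju^j_k)(y^j_k)
\]
is a non-zero functional on $C(X^{(i(j))})$.

Fix $i\in I$. We claim that for every $h\in C(X^{(i)})$,
\begin{equation}\label{eq:wuc}
\sum_{j\colon i(j)=i}|\varphi_j(h)|\le\|Q\|\|h\|.
\end{equation}
Take finitely many indices $j$ with $i(j)=i$ and call them $1,\dots,N$. Let $\eps_j$ be signs, and put
\[
R=Q(h\otimes\cdot)\colon C(K_i)\to C(Y),\qquad v^j_k=A_ju^j_k,\qquad\sigma^j_k=R^*\delta_{y^j_k}.
\]
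For $\mathbf k=(k_1,\dots,k_N)$, let $y_{\mathbf k}$ be $y^*$ with the coordinates $1,\dots,N$ replaced by $t^1_{k_1},\dots,t^N_{k_N}$, and let
\[
v_{\mathbf k}=\sum_{j=1}^N\eps_jv^j_{k_j}\prod_{l<j}\big(1-|v^l_{k_l}|\big).
\]
Write $\lim_{\mathbf k}$ for $\lim_{k_1\to\mathcal U}\cdots\lim_{k_N\to\mathcal U}$. Then $\|v_{\mathbf k}\|\le1$, the family $(v_{\mathbf k})$ is vanishing, and $\lim_{\mathbf k}y_{\mathbf k}=y^*$.

For $l\ne j$ we have $\lim_{\mathbf k}|\sigma^j_{k_j}|(|v^l_{k_l}|)=0$. If $l>j$, this holds because $(v^l_k)_k$ is vanishing. If $l<j$, the limit in $k_j$ first replaces $|\sigma^j_{k_j}|$ by a fixed positive measure, its weak$^*$ limit, and then the same reason applies. Since $|v_{\mathbf k}-\eps_jv^j_{k_j}|\le2\sum_{l\ne j}|v^l_{k_l}|$, it follows that
\begin{equation}\label{eq:axis}
\lim_{\mathbf k}(Rv_{\mathbf k})(y^j_{k_j})=\eps_j\varphi_j(h).
\end{equation}

Next, every operator $T\colon C(K_i)\to C(Y)$ satisfies
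\begin{equation}\label{eq:add}
\lim_{\mathbf k}(Tv_{\mathbf k})(y_{\mathbf k})=\sum_{j=1}^N\lim_{\mathbf k}(Tv_{\mathbf k})(y^j_{k_j}).
\end{equation}
Both sides are linear and $\|\cdot\|_e$-continuous in $T$. So by Lemma \ref{lem:infinite} we may assume that $T=g\otimes B$ is $l$-elementary, for some $l\in J$. Note that $(Bv_{\mathbf k})(y^*_l)\to0$. If $l\notin\{1,\dots,N\}$, both sides are therefore $0$. Otherwise both are equal to $g(y^*)\lim_{\mathbf k}(Bv_{\mathbf k})(t^l_{k_l})$.

By \eqref{eq:axis} and \eqref{eq:add}, $\sum_j\eps_j\varphi_j(h)\le\|R\|$. This proves \eqref{eq:wuc}.

Thus any sequence of the functionals $\varphi_j$, with distinct indices $j$ satisfying $i(j)=i$, forms a weakly unconditionally Cauchy series in $C(X^{(i)})^*$. By (F2) and the Bessaga--Pe\l czy\'nski theorem, it tends to $0$ in norm. As all $\varphi_j$ are non-zero, the set $\{j\colon i(j)=i\}$ is countable. Hence $|J|\le|I|\cdot\omega=|I|$.
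\end{proof}

\begin{corollary}\label{cor:powers}
Let $K$ be an infinite G-space, for example $\beta\omega$ or $\omega^*$. For cardinals $\kappa$ and $\theta$, finite or infinite, $C(K^\kappa)\approx C(K^\theta)$ if and only if $\kappa=\theta$.
\end{corollary}

By the Closed Graph Theorem, continuous linear maps between spaces $C_p(K)$ over compact $K$ are bounded in norm. So Theorem \ref{thm:main} and Corollary \ref{cor:powers} also hold for the pointwise topology. In that setting there is a weaker natural hypothesis, the failure of the Josefson--Nissenzweig property (see \cite{BKS}).

\begin{problem}
Does the $C_p$-version of Theorem \ref{thm:main} hold if the factors are infinite compact spaces such that none of the spaces $C_p(K_i)$ and $C_p(L_j)$ has the Josefson--Nissenzweig property?
\end{problem}

\section{$C(\beta\kappa\times\beta\theta)$ versus $C(\beta\kappa\times\beta\theta\times M)$}

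Alspach and Galego \cite{AG} proved that, for infinite compact metrisable $M$, the isomorphic type of $C(\beta\omega\times M)$ determines that of $C(M)$. A second factor $\beta\omega$ erases this information. As in \cite{PRS}, we average over measures with fixed marginals. The additional point is to choose measures which act on $L_2$ as uniformly compact operators.

\begin{theorem}\label{thm:absorb}
If $\kappa$ and $\theta$ are infinite cardinals and $M$ is a compact metrisable space, then $C(\beta\kappa\times\beta\theta\times M)\approx C(\beta\kappa\times\beta\theta)$.
\end{theorem}
\begin{proof}
Both spaces are isomorphic to their squares, and the second is complemented in the first. By Milutin's theorem, $C(M)$ is complemented in $C(\Delta)$, where $\Delta=\prod_{k\ge1}\{-1,1\}$. In view of (F4), it suffices to prove that $C(\beta\kappa\times\beta\theta\times\Delta)\prec C(\beta\kappa\times\beta\theta)$.

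For $k\ge1$ give $\Omega_k=\{-1,1\}\times\mathbb Z_2^{2k}$ the uniform probability, and put
\[
H_k((\eps,a),(\eps',b))=\eps\eps'(-1)^{a\cdot b}.
\]
This symmetric kernel has rows of mean $0$, and as an operator on $L_2(\Omega_k)$ it has norm $2^{-k}$. Let $P$ be the product probability on $\Omega=\prod_k\Omega_k$, and define $\pi\colon\Omega^2\to\Delta$ by $\pi(a,b)=(H_k(a_k,b_k))_k$. For $t\in\Delta$, let $\mu_t$ be the product of the probabilities on $\Omega_k^2$ with densities $1+t_kH_k$. It is concentrated on $\pi^{-1}(t)$, and both of its marginals are $P$.

We have $\mu_t(f\otimes g)=\langle U_tf,g\rangle$ for a contraction $U_t$ on $L_2(P)$. The space $L_2(P)$ is the orthogonal sum, over finite sets $A$, of the spaces $\bigotimes_{k\in A}L_2^0(\Omega_k)$, where $L_2^0$ denotes the functions of mean $0$. On such a summand $U_t$ acts as $\bigotimes_{k\in A}t_kH_k$. So if $E_N$ is the conditional expectation onto the first $N$ coordinates, then
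\begin{equation}\label{eq:coupling}
|\mu_t(f\otimes g)-\mu_t(E_Nf\otimes E_Ng)|\le2^{-N}\|f\|_2\|g\|_2\qquad(t\in\Delta).
\end{equation}

Represent the algebras $\ell_\infty(\kappa,L_\infty(P))$ and $\ell_\infty(\theta,L_\infty(P))$ as $C(K)$ and $C(L)$. Since $L_\infty(P)\approx\ell_\infty$ (see \cite{AK}), we have $C(K\times L)\approx C(\beta\kappa\times\beta\theta)$. The inclusions of $\ell_\infty(\kappa)$ and $C(\Omega)$ in $C(K)$ induce a continuous map $K\to\beta\kappa\times\Omega$, and similarly we get $L\to\beta\theta\times\Omega$. Combining these maps with $\pi$ gives $q\colon K\times L\to\beta\kappa\times\beta\theta\times\Delta$. Put $S\psi=\psi\circ q$.

For $f=(f_\xi)\in C(K)$ and $g=(g_\eta)\in C(L)$ define
\[
Q(f\otimes g)(\xi,\eta,t)=\mu_t(f_\xi\otimes g_\eta)\qquad(\xi<\kappa,\ \eta<\theta,\ t\in\Delta).
\]
As the marginals of $\mu_t$ are $P$, every finite sum satisfies $|\sum_rf^r_\xi\otimes g^r_\eta|\le\|\sum_rf^r\otimes g^r\|$ almost everywhere with respect to $\mu_t$. So $Q$ extends to a contraction from $C(K\times L)$ into $\ell_\infty(\kappa\times\theta\times\Delta)$. By \eqref{eq:coupling}, $Q(f\otimes g)$ is a uniform limit of finite sums of functions $a\otimes b\otimes c$ with $a\in\ell_\infty(\kappa)$, $b\in\ell_\infty(\theta)$ and $c\in C(\Delta)$. Hence $Q$ takes values in $C(\beta\kappa\times\beta\theta\times\Delta)$. Finally, for such $a,b,c$,
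\[
QS(a\otimes b\otimes c)(\xi,\eta,t)=a(\xi)b(\eta)\mu_t(c\circ\pi)=a(\xi)b(\eta)c(t).
\]
Thus $QS=\id$.
\end{proof}

\begin{corollary}\label{cor:class}
Let $\kappa_1\le\dots\le\kappa_n$ and $\theta_1\le\dots\le\theta_m$ be infinite cardinals, where $n\ge2$, and let $M$ and $M'$ be compact metrisable spaces. Then
\[
C(\beta\kappa_1\times\dots\times\beta\kappa_n\times M)\approx C(\beta\theta_1\times\dots\times\beta\theta_m\times M')
\]
if and only if $m=n$ and $\kappa_i=\theta_i$ for all $i$.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem \ref{thm:absorb}. Suppose that the spaces are isomorphic and the two sequences differ. For some infinite cardinal $\theta$ they have different numbers of terms which are at least $\theta$. Say the second sequence has more; the other case is identical. Theorem \ref{thm:finite} gives
\[
\ell_\infty(\theta)\prec F,\qquad\text{where }F=C(M)\oplus\bigoplus_{\kappa_i<\theta}\ell_\infty(\kappa_i).
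\]
If $\theta=\omega$, this is impossible because $F$ is separable. If $\theta>\omega$, then fewer than $\theta$ functionals separate the points of $F$, and hence the same holds for $c_0(\theta)$. This is impossible too, as functionals on $c_0(\theta)$ have countable supports.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} F. Albiac, N.J. Kalton, \emph{Topics in Banach Space Theory}, Springer, New York, 2006.
\bibitem{AG} D.E. Alspach, E.M. Galego, \emph{Geometry of the Banach spaces $C(\beta\mathbb N\times K,X)$ for compact metric spaces $K$}, Studia Math. 207 (2011).
\bibitem{BKS} C. Bargetz, J. K\k{a}kol, D. Sobota, \emph{On complemented copies of the space $c_0$ in spaces $C_p(X,E)$}, arXiv:2107.03211.
\bibitem{Cem} P. Cembranos, \emph{$C(K,E)$ contains a complemented copy of $c_0$}, Proc. Amer. Math. Soc. 91 (1984).
\bibitem{DU} J. Diestel, J.J. Uhl, \emph{Vector Measures}, Amer. Math. Soc., Providence, 1977.
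\bibitem{vD} E.K. van Douwen, \emph{Prime mappings, number of factors and binary operations}, Dissertationes Math. 199 (1981).
\bibitem{Dre} L. Drewnowski, \emph{Copies of $\ell_\infty$ in an operator space}, Math. Proc. Cambridge Philos. Soc. 108 (1990).
\bibitem{Far} I. Farah, \emph{Dimension phenomena associated with $\beta\mathbb N$-spaces}, Topology Appl. 125 (2002).
\bibitem{Fre} F.J. Freniche, \emph{Barrelledness of the space of vector valued and simple functions}, Math. Ann. 267 (1984).
\bibitem{KMSZ} J. K\k{a}kol, W. Marciszewski, D. Sobota, L. Zdomskyy, \emph{On complemented copies of the space $c_0$ in spaces $C_p(X\times Y)$}, Israel J. Math. 250 (2022).
\bibitem{KSZ} J. K\k{a}kol, D. Sobota, L. Zdomskyy, \emph{On complementability of $c_0$ in spaces $C(K\times L)$}, Proc. Amer. Math. Soc. 152 (2024).
\bibitem{Kal} N.J. Kalton, \emph{Spaces of compact operators}, Math. Ann. 208 (1974).
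\bibitem{Mic} A. Michalak, \emph{On Banach spaces of continuous functions on finite products of separable compact lines}, Studia Math. 251 (2020).
\bibitem{PRS} G. Plebanek, J. Rondo\v{s}, D. Sobota, \emph{Complemented subspaces of Banach spaces $C(K\times L)$}, preprint (2024).
\bibitem{Ros} H.P. Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. 37 (1970).
\bibitem{Sch} T. Schlumprecht, \emph{Limited sets in injective tensor products}, in: Lecture Notes in Math. 1470, Springer, Berlin, 1991.
\bibitem{See} G.L. Seever, \emph{Measures on F-spaces}, Trans. Amer. Math. Soc. 133 (1968).
\end{thebibliography}

\end{document}
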